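\documentclass[fleqn]{article}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PB}{\mathcal{P}}
\newcommand{\Sset}{\mathcal{S}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Bx}{Box}
\DeclareMathOperator{\crr}{cr}
\DeclareMathOperator{\im}{Im}

\title{A formula for the values of Dedekind zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For an arbitrary number field $k$, we write $\zeta_k(2)$ as an explicit finite sum of products of dilogarithms, and $\zeta_k(2)\cdots\zeta_k(n)$ as an explicit finite sum of products of volumes of ideal simplices. We deduce explicit rational generators for the Bloch group of $k$. The formulas involve no units, no class group and no fundamental domain: they come from a signed tiling of the symmetric space by products of ideal simplices.
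\end{abstract}

\section{Introduction}

Let $k$ be a number field of degree $d=r_1+2r_2$, let $\O$ be its ring of integers and $\Delta$ the absolute value of its discriminant. The following facts about the Dedekind zeta function $\zeta_k$ are classical.
\begin{enumerate}
\item If $k$ is real quadratic, then $\zeta_k(2)=\frac{\pi^4}{15\Delta^{3/2}}\sum_b\sigma(\frac{\Delta-b^2}{4})$, where $\sigma$ is the sum of divisors and $b$ runs over the integers of the same parity as $\Delta$ with $b^2<\Delta$, see \cite{Siegel}.
\item If $k$ is abelian, then $\zeta_k(n)$ is an explicit polynomial in values of polylogarithms at roots of unity.
\item For any $k$, there exists an expression of $\zeta_k(2)$ in terms of dilogarithms of algebraic numbers, see \cite{Zagier}.
\end{enumerate}
At the end of his article on the volume of two-bridge knots \cite{Marche}, March\'e asks whether the third statement can be made explicit for the trace fields of these knots. We do this for every number field, by a formula of the same kind as the first one.

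For each archimedean place $v$, we fix an embedding of $k$ in $k_v=\R$ or $\C$ and write $|a|_v$ for the usual modulus of the image of $a$. Let $\mathcal{A}_m$ be the set of alternating $m\times m$ matrices $A=(a_{ij})$ over $\O$ which have rank $2$ and whose rows are distinct and non-zero. We denote by $\sigma(A)$ the sum of the norms of the ideals dividing all the $a_{ij}$.

Set $B=2\Delta^{1/d}$. Let $I\subset\{1,\ldots,m\}$ have three elements if $v$ is real and four if $v$ is complex. We say that $I$ is \emph{admissible} at $v$ if the system
$$\sum_{i\in I}|a_{ij}|_v^2\,c_i=1+\epsilon^j\qquad(j\in I)$$
has a unique solution $(c_i(\epsilon))_{i\in I}$, and if for all small $\epsilon>0$
$$\sum_{i\in I}c_i(0)\ge\frac{2}{B^2}\quad\textrm{and}\quad\sum_{i\in I}|a_{ij}|_v^2\,c_i(\epsilon)<1+\epsilon^j\qquad(j\notin I).$$
The only role of $\epsilon$ is to break ties. For $v$ real, let $W_v(A)$ be the number of admissible subsets. For $v$ complex, we use the Bloch-Wigner dilogarithm $D$, evaluated in $k_v$, and set
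$$W_v(A)=\sum_{I\textrm{ admissible}}|D(z_I)|,\quad\textrm{where }z_I=\frac{a_{i_0i_2}a_{i_1i_3}}{a_{i_0i_3}a_{i_1i_2}}\textrm{ for }I=\{i_0<\cdots<i_3\}.$$

\begin{theorem}\label{deux}
For every number field $k$, we have
$$\zeta_k(2)=\frac{8^{r_2}\pi^{2r_1+2r_2}}{\Delta^{3/2}}\sum_{m\ge3}\frac{(-1)^{m+r_2-1}}{m!}\sum_{A\in\mathcal{A}_m}\sigma(A)\prod_vW_v(A).$$
The double sum has finitely many non-zero terms, and these satisfy $|a_{ij}|_v\le B$ for all $i,j,v$.
\end{theorem}

The other values of $\zeta_k$ at integers $n\ge2$ are given in the same way. Set $B=n\Delta^{1/d}$. Let $E_v$ be the real vector space of Hermitian $n\times n$ matrices over $k_v$, let $N_v$ be its dimension and $e=\sum_v(N_v-1)$. For a column vector $s\in k^n$ and $h\in E_v$, we write $q_v(s)=ss^*\in E_v$ and $h(s)=s^*hs$.

A \emph{configuration} is a tuple $\mathbf{s}=(s_1,\ldots,s_m)$ of distinct non-zero vectors spanning $k^n$. Up to $\SL_n(k)$, it is determined by its $n\times n$ minors. We denote by $\mathcal{C}_m$ the set of classes whose minors are in $\O$. If these minors generate the ideal $\mathfrak{d}$, we set
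$$\sigma(\mathbf{s})=\sum_{\mathfrak{a}_1\cdots\mathfrak{a}_n=\mathfrak{d}}\ \prod_{j=1}^n\Nm(\mathfrak{a}_j)^{j-1}.$$
A subset $I$ is \emph{admissible} at $v$ if $(q_v(s_i))_{i\in I}$ is a basis of $E_v$ and if the form $h_\epsilon\in E_v$ defined by $h_\epsilon(s_i)=1+\epsilon^i$ for $i\in I$ satisfies, for all small $\epsilon>0$,
$$h_0\textrm{ is positive definite},\quad\det h_0\ge B^{-n},\quad h_\epsilon(s_j)<1+\epsilon^j\quad(j\notin I).$$
To a basis $q_1,\ldots,q_N$ of $E_v$ made of positive semi-definite matrices, we attach the volume
$$\Omega(q_1,\ldots,q_N)=\gamma_v\,|\det(q_1,\ldots,q_N)|\int_{t_i>0,\ \sum t_i=1}\frac{dt_2\cdots dt_N}{\det(\sum t_iq_i)^{N/n}}.$$
Here the coordinates on $E_v$ are the diagonal entries and the real (and imaginary) parts of the entries above the diagonal, and
$$\gamma_v=\frac1n\prod_{j=1}^n\frac{\pi^{j/2}}{\Gamma(j/2)}\ \ (v\textrm{ real}),\qquad\gamma_v=\frac{2^{n^2-1}}{\pi n}\prod_{j=1}^n\frac{\pi^j}{(j-1)!}\ \ (v\textrm{ complex}).$$
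Let $\Omega_v(\mathbf{s})$ be the sum of $\Omega((q_v(s_i))_{i\in I})$ over the subsets $I$ admissible at $v$.

\begin{theorem}\label{general}
For every number field $k$ and every $n\ge2$, we have
$$\zeta_k(2)\cdots\zeta_k(n)=\Delta^{\frac{1-n^2}{2}}\sum_m\frac{(-1)^{m+e-1}}{m!}\sum_{\mathbf{s}\in\mathcal{C}_m}\sigma(\mathbf{s})\prod_v\Omega_v(\mathbf{s}),$$
and the double sum has finitely many non-zero terms.
\end{theorem}

Theorem \ref{deux} lifts to the Bloch group. We write $\PB$ and $\B\subset\PB$ for the pre-Bloch group and the Bloch group of $k$, tensored with $\Q$. Suppose that $r_2>0$ and order the complex places. In the double sum of Theorem \ref{deux}, replace $|D(z_I)|$ with $\sgn(\im z_I)[z_I]$, the sign being computed in $k_v$, and replace the product over the complex places with a tensor product. This defines $\xi_k\in\PB^{\otimes r_2}$.

\begin{theorem}\label{bloch}
The tensor $\xi_k$ is alternating, lies in $\B^{\otimes r_2}$ and generates the line $\Lambda^{r_2}\B$. Hence its contractions generate $\B$, and the double sum of Theorem \ref{deux} is the determinant of the dilogarithms of a basis of $\B$. Every element of $\B$ is a rational combination of symbols $[\frac{a_1a_2}{a_3a_4}]$, where $a_i\in\O$ and $|a_i|_v\le2\Delta^{1/d}$ for all $v$.
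\end{theorem}

The constant $B$ can be replaced with any number for which Lemma \ref{minkowski} below holds, and this allows two checks by hand. For $k=\Q$, Minkowski's theorem lets us take $B=4/\pi$, so that $a_{ij}\in\{0,\pm1\}$. The matrices which contribute come from the subsets of $\{\pm(1,0),\pm(0,1),\pm(1,1)\}$ meeting the three directions, and they have $W_v=1$. We get
$$\zeta(2)=\pi^2\Big(\frac{8}{3!}-\frac{48}{4!}+\frac{120}{5!}-\frac{120}{6!}\Big)=\frac{\pi^2}{6}.$$
For $k=\Q(\sqrt{-3})$ we can take $B=\sqrt{24}/\pi$, so that the non-zero $a_{ij}$ are units. There are now $24$ vectors, six above each vertex of a regular ideal tetrahedron. If $p_m$ is the number of subsets of size $m$ meeting the four directions, then $m!\,p_m/12$ matrices of size $m$ contribute, and $\sum(-1)^mp_m=1$. We get $\zeta_k(2)=\frac{2\pi^2}{9\sqrt3}D(e^{i\pi/3})$, the identity for the figure-eight knot recalled in \cite{Marche}.

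Here is how the proof goes. The product of zeta values is the covolume of $\SL_n(\O)$, and every point of its symmetric space makes some integral vector short at all places. By inclusion-exclusion, this space is an alternating sum of products of intersections of horoballs. In Section \ref{local}, we compare an intersection of horoballs with a union of ideal simplices: they differ by terms attached to boundary points. In Section \ref{tiling}, we show that all these terms cancel, again by Minkowski's theorem. What remains is a signed tiling by products of ideal simplices, which we integrate in Section \ref{zeta}. In Section \ref{cycle}, we turn it into an explicit cycle of dimension $2r_1+3r_2$. This cycle takes the place of the chain bounding the cusp that March\'e proposed to look for, with no hypothesis on the class number.

Several earlier results are close to ours. Shintani \cite{Shintani} gave finite formulas for totally real fields and even $n$, starting from a fundamental domain for the units. Zagier \cite{Zagier} made the third statement above explicit for imaginary quadratic fields. In general, he cuts a quotient of a product of hyperbolic spaces into products of simplices by an inclusion-exclusion argument, which Brown developed in \cite{Brown13}. The idea of decomposing into products is theirs, but their simplices are not specified. That $\zeta_k(2)$ is, up to a rational number and an elementary factor, a determinant of dilogarithms on $\B$ follows from the work of Bloch, Borel and Suslin, see \cite{Borel77,Suslin,Brown13}. What is new in Theorems \ref{deux} and \ref{bloch} is the closed formula.

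When $k$ has a single archimedean place, one can use Voronoi's perfect forms: see \cite{BJGRY} for the Bloch group of imaginary quadratic fields, and \cite{Brown26} for the volumes of Voronoi cells over $\Q$. Koecher \cite{Koecher} extended this theory to all number fields, and it provides fundamental cycles \cite{Torre}. However, its cells are not products over the places, so that it does not directly express the volume by one-place functions such as $D$.

Our formulas are not meant for numerical work, as the number of terms grows very quickly with $B$. For $n\ge3$, we do not express the factors $\Omega$ by classical polylogarithms.

\section{Intersecting horoballs}\label{local}

In this section we fix a place $v$ and drop it from the notation. Let $H\subset E$ be the set of positive definite matrices of determinant $1$. It has dimension $N-1$, and its tangent space at $x$ is the kernel of $\tr(x^{-1}\,\cdot\,)$.

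We give $k_v$ the Lebesgue measure if $v$ is real, and twice this measure if $v$ is complex. The fibration of $n\times n$ matrices by the determinant then defines a Haar measure on $\SL_n(k_v)$. We denote by $\mu$ its image on $H$ under $g\mapsto gg^*$.

\begin{lemma}\label{volume}
Let $q_1,\ldots,q_N$ be a basis of $E$ made of positive semi-definite matrices and let $C$ be the cone it spans. Then $\mu(H\cap C)=\Omega(q_1,\ldots,q_N)<\infty$.
\end{lemma}
\begin{proof}
The map $g\mapsto gg^*$ sends the measure on matrices to $n\gamma_v\det(y)^{-1/2}dy$ if $v$ is real and to $2\pi n\gamma_v\,dy$ if $v$ is complex. This is the Wishart Jacobian, see \cite[Section 3.2]{Forrester}. We compute in two ways the measure of the set of matrices $g$ with $gg^*\in C$ and $|\det g|\le1$. Integrating along the fibres of the determinant gives $\frac2n\mu(H\cap C)$ in the real case and $\frac{2\pi}{n}\mu(H\cap C)$ in the complex case. Writing $y=\rho\sum t_iq_i$ and integrating in $\rho$ gives respectively $\frac2n\Omega$ and $\frac{2\pi}{n}\Omega$.

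Finiteness is the usual power counting for Feynman integrals. It is enough to treat the sector $t_1\ge\cdots\ge t_N$. As the integral is projective, we may take $t_1=1$ and $t_j=u_1\cdots u_{j-1}$ with $u_j\in(0,1]$. Let $l_j$ be the rank of $q_1+\cdots+q_j$. Since $\sum t_iq_i\ge t_j(q_1+\cdots+q_j)$, the determinant of $\sum t_iq_i$ is at least a constant times $\prod u_j^{n-l_j}$. The Jacobian is $\prod u_j^{N-1-j}$, so that the integral converges provided that $j<l_jN/n$ for all $j<N$. This is clear if $l_j=n$. If $l_j<n$, then $j$ is at most the dimension of the space of Hermitian matrices of size $l_j$, which is less than $l_jN/n$.
\end{proof}

Let $S$ be a non-empty finite set of non-zero vectors of $k_v^n$, with radii $b_s>0$ for $s\in S$. We set
$$R(S)=\{x\in H,\ x(s)\le b_s\textrm{ for all }s\in S\}.$$
We suppose that the radii are \emph{generic}: for each $T\subset S$, the point $(b_s)_{s\in T}$ is a regular value of $h\mapsto(h(s))_{s\in T}$, both on $E$ and on $H$. By Sard's theorem, this holds for almost all radii. It means that if $h(s)=b_s$ on $T$, then the $q(s)$ for $s\in T$ are linearly independent, and remain so together with $h^{-1}$ if $h\in H$.

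We call \emph{cell} of $S$ a subset $I$ with $N$ elements for which there is a positive definite $h$ such that
$$\det h>1,\qquad h(s)=b_s\textrm{ on }I,\qquad h(s)\le b_s\textrm{ on }S.$$
We denote by $\langle I\rangle$ the intersection of $H$ with the open cone spanned by $q(I)$. For $y\in H$, let $\chi_S(y)$ be the number of cells $I$ with $y\in\langle I\rangle$.

We call \emph{marking} of $y\in H$ a pair $(x,T)$, where $x\in H$ and $T$ is a finite set of vectors, such that $x(s)=b_s$ on $T$ and
\begin{equation}\label{marking}
y=\alpha x^{-1}+\sum_{s\in T}\beta_s\,q(s)
\end{equation}
with $\alpha>0$ and all $\beta_s>0$. The only marking with $T$ empty is $(y^{-1},\emptyset)$. The next identity is in the spirit of the inclusion-exclusion formulas for Euclidean balls of \cite{Edelsbrunner}.

\begin{proposition}\label{morse}
For almost every $y\in H$, we have $\chi_S(y)\le1$, the markings $(x,T)$ of $y$ with $T\subset S$ and $x\in R(S)$ are finite in number, and the sum of $(-1)^{|T|}$ over these markings is $(-1)^{N-1}\chi_S(y)$.
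\end{proposition}
\begin{proof}
Write $R=R(S)$ and $f(h)=\tr(hy)$. The function $f$ is positive and proper on $H$. For $T\subset S$, the set $M_T=\{x\in H,\ x(s)=b_s\textrm{ on }T\}$ is empty or a manifold of dimension $N-1-|T|$. A point $x$ is critical for $f$ on $M_T$ if and only if \eqref{marking} holds with real coefficients.

We discard the points $y$ lying in the span of fewer than $N$ of the $q(s)$. We also discard those which satisfy \eqref{marking} with $x\in M_T$ and some $\beta_s=0$. These conditions define cones in $E$ which are images of manifolds of dimension at most $N-1$, so that we have removed a null set of $H$. At each critical point of $M_T$, all the coefficients in \eqref{marking} are now non-zero. Moreover $x(s)\ne b_s$ for $s\in S\setminus T$, since otherwise we could add $s$ to $T$ with $\beta_s=0$.

On $M_T$ we have $f=\alpha\tr(x^{-1}\,\cdot\,)+\textrm{constant}$, and $\tr(x^{-1}\,\cdot\,)$ has a non-degenerate minimum on $H$ at $x$. Hence the Hessian of $f$ on $M_T$ is definite, with the sign of $\alpha$. In particular, only finitely many critical points lie below a given level.

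Call a critical point \emph{outward} if it lies in $R$ and all $\beta_s$ are positive. We use Morse theory on the manifold with corners $R$, see \cite[Chapter 3]{JJT}. If $c$ is not a critical value, $R$ is obtained up to homotopy from $R_c=R\cap\{f\ge c\}$ by attaching one disc for each outward point with $f<c$. The dimension of the disc is the number of positive eigenvalues of the Hessian on $M_T$. The outward points with $\alpha>0$ are the markings of the statement. Therefore, if $f<c$ at all outward points, the relative Euler characteristic is
\begin{equation}\label{euler}
\chi(R,R_c)=(-1)^{N-1}\sum_{\textrm{markings}}(-1)^{|T|}+\#\{\textrm{outward points with }\alpha<0\}.
\end{equation}

Suppose first that $S$ spans $k_v^n$. The set $K$ of positive definite $h$ with $\det h\ge1$ and $h(s)\le b_s$ on $S$ is compact and convex, and $h\mapsto h/\det(h)^{1/n}$ retracts it onto $R$. If $K$ is empty, there is neither a cell nor a marking. Otherwise $R$ is compact and contractible, so that $\chi(R,R_c)=1$ for large $c$. It remains to prove that
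\begin{equation}\label{max}
\chi_S(y)+\#\{\textrm{outward points with }\alpha<0\}=1.
\end{equation}
If $y\in\langle I\rangle$, the form $h$ defining the cell $I$ is the unique maximum of $f$ on $K$, and it determines $I$. If $x$ is outward with $\alpha<0$, it is also the unique maximum of $f$ on $K$. This follows from \eqref{marking}, because $\tr(x^{-1}h)\ge n$ on $K$, with equality only at $x$. The two cases are distinguished by the determinant of the maximum, so that the left hand side of \eqref{max} is at most $1$.

Conversely, let $h$ be a maximum of $f$ on $K$ and let $T$ be the set where $h(s)=b_s$. The active constraints have independent differentials. Hence $y=\alpha h^{-1}+\sum_{s\in T}\beta_sq(s)$ with $\alpha\le0$ and $\beta_s\ge0$. If $\det h=1$, then $h$ is an outward point with $\alpha<0$. If $\det h>1$, then $\alpha=0$, and our choice of $y$ forces $|T|=N$ and $\beta_s>0$. In that case $T$ is a cell and $y\in\langle T\rangle$. This proves \eqref{max}.

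Suppose now that $S$ spans a subspace $V$ of dimension $l<n$. There is no cell. After a change of basis in $\SL_n(k_v)$, we may take for $y$ the identity. Evaluating \eqref{marking} on a non-zero vector of $V^\perp$ shows that $\alpha>0$ at every critical point.

Let $a_\tau$ be equal to $e^{-\tau/l}$ on $V$ and to $e^{\tau/(n-l)}$ on $V^\perp$. The flow $x_\tau=a_\tau xa_\tau$ preserves $R$ for $\tau\ge0$, and
$$f(x_\tau)=e^{-2\tau/l}\tr(x|_V)+e^{2\tau/(n-l)}\tr(x|_{V^\perp}),$$
where we restrict $x$ as a Hermitian form. The number $\tr(x|_V)$ is bounded on $R$. Hence for large $c$, the derivative of $f$ along the flow is positive on $R_c$. As every orbit reaches $R_c$, this set is a deformation retract of $R$. At an outward point, the same derivative is $-\frac2l\sum\beta_sb_s\le0$, so that $f<c$. Thus \eqref{euler} applies and gives $\sum(-1)^{|T|}=0$.
\end{proof}

\section{From horoballs to a signed tiling}\label{tiling}

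We set $X=\prod_vH_v$, which has dimension $e$, and
$$G=\prod_v\SL_n(k_v),\qquad\Gamma=\SL_n(\O),\qquad L=\O^n\setminus\{0\}.$$
The group $\Gamma$ acts on $X$ by $y\mapsto gyg^*$, so that the maps $q_v$ are equivariant. It acts freely on configurations. We view functions on $X$ as functions on $G$ through $g\mapsto gg^*$.

\begin{lemma}\label{minkowski}
For every $x\in X$, there is $s\in L$ such that $x_v(s)\le B$ for all $v$.
\end{lemma}
\begin{proof}
In orthonormal coordinates for the $x_v$, the inequalities hold on the set where all coordinates have squared modulus at most $B/n=\Delta^{1/d}$. This set is compact, convex and symmetric, of Lebesgue measure $(2^{r_1}\pi^{r_2}\sqrt\Delta)^n$. The lattice $\O^n$ has rank $nd$ and covolume $(2^{-r_2}\sqrt\Delta)^n$, so that Minkowski's theorem applies.
\end{proof}

Let $\Sset$ be the set of finite subsets $S\subset L$ which span $k^n$ and such that, for every $v$, the compact set
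$$R_v^+(S)=\{x\in H_v,\ x(s)\le4B\textrm{ for all }s\in S\}$$
is non-empty.

\begin{lemma}\label{orbits}
A class $\mathbf{s}\in\mathcal{C}_m$ contains exactly $\sigma(\mathbf{s})$ orbits under $\Gamma$ of configurations with vectors in $L$. The set $\Sset$ is a finite union of $\Gamma$-orbits.
\end{lemma}
\begin{proof}
Put $M_0=\sum\O s_i$, so that $\Lambda^nM_0=\mathfrak{d}$. The orbits to be counted correspond to the cosets $\Gamma g\subset\SL_n(k)$ such that $M_0\subset g^{-1}\O^n$. By Steinitz's theorem, the lattices $g^{-1}\O^n$ are exactly the $\O$-lattices $M\subset k^n$ with $\Lambda^nM=\O$. Passing to duals, we have to count the sublattices of index $\mathfrak{d}$ in a lattice of rank $n$. This is a local question, and the Hermite normal form gives $\sigma(\mathbf{s})$.

If $S\in\Sset$, Hadamard's inequality bounds its minors by $(4B)^{n/2}$ at every place. They belong to a fixed finite subset of $\O$, and Cramer's rule then bounds $|S|$. Hence only finitely many classes occur.
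\end{proof}

For $S\in\Sset$, let $Q_v(S)$ be the intersection of $H_v$ with the convex cone spanned by $q_v(S)$ and by the $x^{-1}$ for $x\in R_v^+(S)$. A compact set of positive definite matrices is contained in the convex hull of finitely many positive definite matrices. Hence $Q_v(S)$ is covered by finitely many cones as in Lemma \ref{volume}, and has finite volume. By Lemma \ref{orbits}, the $\Gamma$-invariant function
$$F(y)=\#\{S\in\Sset,\ y_v\in Q_v(S)\textrm{ for all }v\}$$
is integrable on $\Gamma\backslash G$. In particular it is finite almost everywhere.

We now choose radii $b_s\in(B,4B]$ for all $s\in L$, generic at every place on every finite subset. We do not ask them to be $\Gamma$-invariant. For $x\in X$, we define the finite set
$$\Bx(x)=\{s\in L,\ x_v(s)\le b_s\textrm{ for all }v\}.$$
Suppose that for each $v$, we have a set $T_v\subset L$ on which $x_v(s)=b_s$. The vector given by Lemma \ref{minkowski} belongs to $\Bx(x)$ and to none of the $T_v$. Adding or removing it shows that
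\begin{equation}\label{cancel}
\sum_{\bigcup_vT_v\subset S\subset\Bx(x)}(-1)^{|S|}=0,
\end{equation}
where the empty set is allowed for $S$. All our cancellations come from this identity. To use it, we need to know that the sums to be rearranged are finite.

\begin{lemma}\label{finite}
Let $y\in X$ satisfy $F(y)<\infty$. There are finitely many non-empty finite sets $S\subset L$ such that every $y_v$ has a marking $(x_v,T_v)$ with $T_v\subset S$ and $x_v\in R_v(S)$.
\end{lemma}
\begin{proof}
If such an $S$ spans $k^n$, it is counted by $F(y)$. Suppose that it spans a subspace $V$ of dimension $l<n$, and choose a basis $s_1,\ldots,s_l$ of $V$ in $S$.

At each place, we use the Hermitian norm defined by $y_v^{-1}$, and orthonormal coordinates of determinant $1$. Equation \eqref{marking} becomes $\alpha_vx_v^{-1}=1-\sum\beta_sq_v(s)$. Hence $x_v\ge\alpha_v$, and $x_v$ acts by the scalar $\alpha_v$ on $V^\perp$. As $\det x_v=1$, we get $\alpha_v\le1$ and $\det(x_v|_V)=\alpha_v^{l-n}$. By Hadamard's inequality,
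$$\alpha_v^{l-n}\,\|s_1\wedge\cdots\wedge s_l\|_v^2\le(4B)^l.$$
Thus $s_1\wedge\cdots\wedge s_l$ belongs to a finite subset of $\Lambda^l\O^n\setminus\{0\}$ which depends only on $y$. The same inequality now bounds each $\alpha_v$ from below. Finally, $\alpha_v\|s\|_v^2\le x_v(s)\le4B$ for $s\in S$, so that $S$ is contained in a fixed finite set.
\end{proof}

\begin{proposition}\label{signed}
For almost every $y\in X$, we have
$$\sum_{S\in\Sset}(-1)^{|S|+e-1}\prod_v\chi_{v,S}(y_v)=1.$$
The non-zero terms are equal to $\pm1$ and are among those counted by $F(y)$.
\end{proposition}
\begin{proof}
We take $y$ such that $F(y)<\infty$ and such that Proposition \ref{morse} holds for all $v$ and $S$. A set $S$ which has a cell at every place belongs to $\Sset$. We may therefore sum over all non-empty finite sets $S\subset L$, and the left hand side becomes
$$\sum_S(-1)^{|S|-1}\sum_{(x_v,T_v)_v}(-1)^{\sum|T_v|}.$$
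The inner sum runs over the families of markings of the $y_v$ such that $\bigcup T_v\subset S\subset\Bx(x)$. By Lemma \ref{finite} and Proposition \ref{morse}, there are finitely many terms in all.

We fix the family of markings and sum over $S$. If some $T_v$ is non-empty, the result is $0$ by \eqref{cancel}. There is a single family for which all $T_v$ are empty. For this family, the term $S=\emptyset$ of \eqref{cancel} is missing, and the result is $1$.
\end{proof}

\section{From the tiling to the zeta values}\label{zeta}

\subsection{Removing the radii}

Generic radii cannot be $\Gamma$-invariant, since $q_v(s)=q_v(-s)$. We recover the invariance by taking them at random.

Consider the forms $h_0\in E_v$ which are equal to $1$ on a subset $I$ of some $S\in\Sset$, where $q_v(I)$ is a basis of $E_v$. By Lemma \ref{orbits}, their determinants take finitely many values. We fix $B'\in(B,2B]$ such that none of these values lies in $[B'^{-n},B^{-n})$. Let $(U_s)_{s\in L}$ be independent random variables, uniform in $(0,1)$. For an integer $\nu\ge1$, we set
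$$b_s=B'(1+U_s^\nu).$$
These radii are almost surely generic. Listing the elements of $S\in\Sset$ by decreasing values of $U_s$ gives a configuration $\mathbf{s}=(s_1,\ldots,s_m)$. The $m!$ orderings have the same probability.

\begin{lemma}\label{limit}
Let $S\in\Sset$. Almost surely, for $\nu$ large enough, the cells of $S$ at $v$ are the sets $\{s_i,\ i\in I\}$ where $I$ is admissible at $v$ for $\mathbf{s}$.
\end{lemma}
\begin{proof}
Both notions require $(q_v(s_i))_{i\in I}$ to be a basis. Let $h$ be defined by $h(s_i)=b_{s_i}$ for $i\in I$. It tends to $B'h_0$ when $\nu\to\infty$. If $h_0$ is positive definite with $\det h_0\ge B^{-n}$, then $h$ is positive definite with $\det h>1$ for large $\nu$. Conversely, if the latter holds for infinitely many $\nu$, then $h_0$ is positive definite and $\det h_0\ge B'^{-n}$. By the choice of $B'$, we get $\det h_0\ge B^{-n}$.

For $j\notin I$, the number $(b_{s_j}-h(s_j))/B'$ is a non-zero affine function of the numbers $\delta_i=U_{s_i}^\nu$. As $\delta_1$ and the ratios $\delta_{i+1}/\delta_i$ tend to $0$, its sign for large $\nu$ is that of its first non-zero coefficient, the constant term coming first. The same function, evaluated at $\delta_i=\epsilon^i$, is $1+\epsilon^j-h_\epsilon(s_j)$, and has the same sign for small $\epsilon$.
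\end{proof}

For a configuration $\mathbf{s}$ of $m$ vectors, we write $w(\mathbf{s})=(-1)^{m+e-1}/m!$. For $I$ admissible at $v$, we write $\langle I\rangle_v\subset H_v$ for the simplex spanned by the $q_v(s_i)$, $i\in I$.

\begin{proposition}\label{invariant}
For almost every $y\in X$, we have
$$\sum_{\mathbf{s}}w(\mathbf{s})\prod_v\#\{I\textrm{ admissible at }v,\ y_v\in\langle I\rangle_v\}=1,$$
where $\mathbf{s}$ runs over the configurations with vectors in $L$. The sum of the absolute values of the terms is at most $F(y)$.
\end{proposition}
\begin{proof}
If $I$ is admissible at $v$, the point $x=h_0/\det(h_0)^{1/n}$ of $H_v$ satisfies
\begin{equation}\label{short}
x(s_j)\le B\quad\textrm{for all }j.
\end{equation}
Hence only the orderings of elements of $\Sset$ contribute. For each $\nu$, we take the expectation in Proposition \ref{signed}. By Fubini's theorem, the result holds for almost every $y$. It involves only the $F(y)$ sets counted by $F$, which do not depend on the radii. We let $\nu$ go to infinity in each term and apply Lemma \ref{limit}.
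\end{proof}

\subsection{Integrating}

We prove Theorem \ref{general}. With our normalization of Haar measures, the fact that $\SL_n$ has Tamagawa number $1$ reads as follows, see \cite{Weil}:
$$\operatorname{Vol}(\Gamma\backslash G)=\Delta^{\frac{n^2-1}{2}}\zeta_k(2)\cdots\zeta_k(n).$$
We integrate Proposition \ref{invariant} over $\Gamma\backslash G$, which is allowed as $F$ is integrable. Since $\Gamma$ acts freely on configurations, the orbit of $\mathbf{s}$ contributes the integral of its term over $G$. By Lemma \ref{volume}, this integral is $w(\mathbf{s})\prod_v\Omega_v(\mathbf{s})$. It depends only on the class of $\mathbf{s}$ in $\mathcal{C}_m$. Lemma \ref{orbits} gives the factor $\sigma(\mathbf{s})$ and the finiteness of the sum.

To get Theorem \ref{deux}, we take $n=2$, so that $e=2r_1+3r_2$. The formula $a_{ij}=\det(s_i,s_j)$ identifies $\mathcal{C}_m$ with $\mathcal{A}_m$, and the two functions $\sigma$ agree.

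The numbers $|a_{ij}|_v^2$ are the products of the $q_v(s_i)$ for the non-degenerate bilinear form $\det(p+q)-\det p-\det q$ on $E_v$. Hence $(q_v(s_i))_{i\in I}$ is a basis if and only if the system defining the $c_i$ has a unique solution. In that case,
$$h_\epsilon(s)=\sum_{i\in I}c_i(\epsilon)|\det(s_i,s)|_v^2,$$
$$\det h_0=\frac12\sum_{i,j\in I}c_i(0)c_j(0)|a_{ij}|_v^2=\frac12\sum_{i\in I}c_i(0).$$
A binary form with positive determinant which takes the value $1$ is positive definite. Thus the two definitions of admissibility coincide. The bound $|a_{ij}|_v\le B$ follows from \eqref{short} and Hadamard's inequality.

Finally, $H_v$ is the hyperboloid model of the hyperbolic plane or space, and $\langle I\rangle_v$ is the ideal simplex whose vertices are the images of the $s_i$ in $\P^1(k_v)$. The quotient $\Omega/\gamma_v$ is $N$ times the Lebesgue measure of the part of the cone where $\det\le1$. Our Lebesgue measure on $E_v$ is twice the measure defined by the Lorentzian form $\det$. Hence $\Omega$ is $2\gamma_v$ times the hyperbolic volume. At a real place, $\gamma_v=\pi/2$ and an ideal triangle has area $\pi$, so that $\Omega_v=\pi^2W_v$. At a complex place, $\gamma_v=4\pi^2$ and the tetrahedron has volume $|D(z_I)|$, so that $\Omega_v=8\pi^2W_v$. This proves Theorem \ref{deux}.

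\section{An explicit cycle and the Bloch group}\label{cycle}

We keep $n=2$ and suppose that $r_2>0$. We number the places $1,\ldots,r$, starting with the complex ones.

\subsection{The cycle}

Let $C_p$ be the $\Q$-vector space with basis $L^{p+1}$, with the simplicial differential $\partial$. We write $*$ for the concatenation of tuples. We orient each $E_v$. For $v$ complex, we do it so that $\det(q_v(s_0),\ldots,q_v(s_3))$ has the sign of the imaginary part of the cross-ratio $\frac{a_{02}a_{13}}{a_{03}a_{12}}$. This is possible because both signs are unchanged by $\SL_2(\C)$ and by rescaling the vectors, and because the determinant is $\pm\im z$ for the points $\infty,0,1,z$.

For $I\subset L$ such that $q_v(I)$ is a basis of $E_v$, we define the oriented simplex
$$[I]_v=\frac{1}{N_v!}\sum\sgn\det(q_v(t_1),\ldots,q_v(t_{N_v}))\cdot(t_1,\ldots,t_{N_v}),$$
the sum running over the orderings of $I$. For a configuration $\mathbf{s}$ with vectors in $L$, let $P_v(\mathbf{s})\in C_{N_v-1}$ be the sum of these simplices over the subsets admissible at $v$. We define an element of the space of coinvariants $(C_e)_\Gamma$ by the finite sum
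$$Z=\sum_{\mathbf{s}\bmod\Gamma}w(\mathbf{s})\,P_1(\mathbf{s})*\partial P_2(\mathbf{s})*\cdots*\partial P_r(\mathbf{s}).$$

\begin{proposition}\label{closed}
The chain $Z$ is a cycle.
\end{proposition}
\begin{proof}
We have $\partial Z=\sum w(\mathbf{s})\,\partial P_1(\mathbf{s})*\cdots*\partial P_r(\mathbf{s})$. Every tuple which occurs in this sum spans $k^2$, hence has trivial stabilizer. Denote by $\langle c,T\rangle$ the coefficient of a tuple $T$ in a chain $c$. We have to show that for all tuples $T_v\in L^{N_v-1}$,
\begin{equation}\label{coefficient}
\sum_{\mathbf{s}}w(\mathbf{s})\prod_v\langle\partial P_v(\mathbf{s}),T_v\rangle=0,
\end{equation}
the sum being now over all configurations with vectors in $L$. We may suppose that each $q_v(T_v)$ is a linearly independent family. Then $T_1$ spans $k^2$, so that only finitely many $S\in\Sset$ contain it.

Fix generic radii as in Section \ref{tiling}, and let $P_v(S)$ be the sum of the $[I]_v$ over the cells of $S$. By Lemma \ref{limit}, Equation \eqref{coefficient} will follow, after taking expectations and letting $\nu\to\infty$, from
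\begin{equation}\label{coefficientS}
\sum_S(-1)^{|S|}\prod_v\langle\partial P_v(S),T_v\rangle=0.
\end{equation}

We compute the factor at $v$, for a set $S$ containing $T_v$. The equations $h(s)=b_s$ for $s\in T_v$ define a line in $E_v$. We direct it by the vector $u$ such that $\tr(u\,\cdot\,)=\det(\,\cdot\,,q_v(T_v))$. On this line, let $J$ be the closed interval where $h(s)\le b_s$ on $S$. Let $J'$ be the open interval where $h$ is positive definite and $\det h>1$. The interval $J'$ does not depend on $S$, and its finite endpoints are in $H_v$.

The cells containing $T_v$ correspond to the endpoints of $J$ which lie in $J'$. The additional vector $s$ of such a cell satisfies $u(s)>0$ at the upper endpoint and $u(s)<0$ at the lower one. Hence
$$(N_v-1)!\,\langle\partial P_v(S),T_v\rangle=\mathbf{1}_{\sup J\in J'}-\mathbf{1}_{\inf J\in J'}=\mathbf{1}_{\inf J'\in J}-\mathbf{1}_{\sup J'\in J}.$$
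The second equality holds because $J\cap J'$ is bounded and because, by genericity, $J$ and $J'$ have no common finite endpoint.

Thus the factor at $v$ is a linear combination, with coefficients independent of $S$, of the indicator functions of the conditions ``$T_v\subset S$ and $x_v\in R_v(S)$'', where $x_v$ is an endpoint of $J'$. Expanding the product, we write the left hand side of \eqref{coefficientS} as a linear combination of sums of the form \eqref{cancel}. They all vanish.
\end{proof}

\subsection{Evaluating cup products}

Recall that $\PB$ is generated by symbols $[z]$ for $z\in k\setminus\{0,1\}$, subject to the five-term relation. The subspace $\B$ is the kernel of the map $\delta:\PB\to\Lambda^2(k^*\otimes\Q)$ defined by $\delta[z]=z\wedge(1-z)$. We use two known facts. First, $[z]=-[1/z]=-[1-z]$ in $\PB$, see \cite{Suslin}. Second, $\B$ is isomorphic to $K_3(k)\otimes\Q$ and has dimension $r_2$, see \cite{Suslin,Borel74}.

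Define $\crr:L^4\to\PB$ by $\crr(s_0,\ldots,s_3)=[\frac{a_{02}a_{13}}{a_{03}a_{12}}]$ if no two vectors are proportional, and by $0$ otherwise. By the first fact and the five-term relation, it is an alternating $\Gamma$-invariant cocycle. For $v$ complex, $\crr(P_v(\mathbf{s}))$ is the sum of the $\sgn(\im z_I)[z_I]$ which enters the definition of $\xi_k$.

Choose linear forms $\phi_1,\ldots,\phi_{r_2}$ on $\PB$ and set $c_v=\phi_v\circ\crr$ for $v$ complex. For $v$ real, let $c_v(s_0,s_1,s_2)$ be the sign of $\det(q_v(s_0),q_v(s_1),q_v(s_2))$. This is the cyclic order on $\P^1(\R)$, hence a cocycle, and $c_v(P_v(\mathbf{s}))=W_v$.

For $a\in L$, we have $\partial(a*P_v)=P_v-a*\partial P_v$, so that $c_v(a*\partial P_v)=c_v(P_v)$. We evaluate the Alexander-Whitney cup product on $Z$, and apply this identity successively for $v=r,\ldots,2$. With Lemma \ref{orbits}, we find
\begin{equation}\label{cup}
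(c_1\smile\cdots\smile c_r)(Z)=\sum_{\mathbf{s}\bmod\Gamma}w(\mathbf{s})\prod_vc_v(P_v(\mathbf{s}))=(\phi_1\otimes\cdots\otimes\phi_{r_2})(\xi_k).
\end{equation}
The cup product is graded commutative up to a homotopy which is natural in the set $L$, hence $\Gamma$-equivariant. As $Z$ is a cycle and $c_1,\ldots,c_{r_2}$ have degree $3$, the tensor $\xi_k$ is alternating.

Next we use the classical cochain
$$\lambda(s_0,s_1,s_2)=a_{01}\wedge a_{12}+a_{12}\wedge a_{02}+a_{02}\wedge a_{01},$$
see \cite{Goncharov}, which we extend by $0$ when two vectors are proportional. If $z=\frac{a_{02}a_{13}}{a_{03}a_{12}}$, the Pl\"ucker relation gives $1-z=-\frac{a_{01}a_{23}}{a_{03}a_{12}}$. Expanding, we get $\lambda\circ\partial=-\delta\circ\crr$ on the quadruples without proportional vectors, and in particular on $P_1(\mathbf{s})$. Let $\psi$ be a linear form on $\Lambda^2(k^*\otimes\Q)$. The computation \eqref{cup}, applied to $\partial Z$, gives
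$$(\psi\delta\otimes\phi_2\otimes\cdots\otimes\phi_{r_2})(\xi_k)=-(\psi\lambda\smile c_2\smile\cdots\smile c_r)(\partial Z)=0.$$
Hence $\xi_k$ lies in $\B\otimes\PB^{\otimes(r_2-1)}$. Being alternating, it lies in $\B^{\otimes r_2}$.

Applying $D$ to the $v$-th factor at the place $v$, for each complex $v$, sends $\xi_k$ to the double sum of Theorem \ref{deux}. This sum is non-zero, as $\zeta_k(2)\ne0$. Since $\dim\B=r_2$, the tensor $\xi_k$ is the antisymmetrization of $\beta_1\otimes\cdots\otimes\beta_{r_2}$ for some basis $\beta_1,\ldots,\beta_{r_2}$ of $\B$, and the double sum is the determinant of the dilogarithms of this basis. The contractions of $\xi_k$ with $r_2-1$ linear forms generate $\B$. They are combinations of symbols $[z_I]$ coming from matrices with $|a_{ij}|_v\le B$ for all $i,j,v$. This proves Theorem \ref{bloch}.

\section{A formula with polylogarithms?}

We end with two questions. For $n\ge3$, one would like to pass from Theorem \ref{general} to a formula for $\zeta_k(n)$ alone, in terms of the classical polylogarithm of weight $n$. Equation \eqref{cup} suggests that the local volume can be replaced with any cohomologous invariant cocycle. At a complex place, the volume form of $H_v$ is proportional to the product of the Borel forms of degrees $3,5,\ldots,2n-1$. One may therefore hope that our sum splits explicitly into $n-1$ determinants. We have not proved this.

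The second question concerns the length of the formula. Most of its terms cancel, as one sees already for $k=\Q$. For the trace field of a two-bridge knot, one element of $\B$ has the much shorter expression found in \cite{Marche}. We do not know whether the continued fraction of the knot leads to a comparable simplification of $\xi_k$.

\end{document}
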